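\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{R}P}

\begin{document}

\title{Cubical meshes of linear size in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, if a cubical mesh on the boundary of a compact
piecewise linear manifold extends over the interior, then it has an
extension which is no larger than a smallest compatible
triangulation, up to a factor depending only on the dimension. In
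particular, a cubical sphere with $f$~facets which bounds a cubical
ball bounds one with $O(f)$ cubes. In each fixed dimension there is a
polynomial time algorithm which decides whether an extension exists
and constructs one of linear size when it does. These results
generalise the three-dimensional theorems of Eppstein and Erickson,
and they hold for cubical subcomplexes of arbitrary ball complexes.
The proof depends on the finiteness of the homotopy groups of the
category of cubes and face embeddings.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Suppose that the boundary of a compact manifold is divided into
cubes. This paper is about the problem of dividing the whole manifold
into cubes without altering the boundary, and about the number of
cubes required. The meshes considered are topological: their cells
meet face to face and are combinatorially cubes, but they need not be
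convex in any ambient Euclidean space.

In dimension three the problem is well understood.
Thurston~\cite{Thu} and Mitchell~\cite{Mit} showed that a
quadrangulated $2$-sphere bounds a cubical ball if and only if it has
an even number~$f$ of squares, and Eppstein~\cite{Epp} showed that
$O(f)$ cubes are then enough. Erickson~\cite{Eri} treated arbitrary
domains in~$\R^3$. He gave a homological criterion for the existence
of a mesh, he showed that the number of cubes needed is within a
constant factor of the number of tetrahedra needed, and he gave a
polynomial time algorithm. The problem of obtaining linear bounds in
higher dimensions was raised by Eppstein (\cite{Epp}, Section~6), who
pointed out that his method requires certain buffer cells to be
meshable.

What is known in higher dimensions is qualitative. The midplanes of a
cubical manifold form an immersed hypersurface, and Funar~\cite{Fun}
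showed that the cobordism class of this hypersurface is the relevant
invariant. In particular, two cubulations of a manifold bound a
cubulated cylinder when their hypersurfaces are cobordant; see also
Babson and Chan~\cite{BC}, and Theorem~1.1 of Adiprasito and
Liu~\cite{AL}. As far as we know, no linear bound has been obtained in
any dimension greater than three, even for balls.

We prove the linear bound and give a polynomial time algorithm in
every dimension. The space to be meshed need not lie in a Euclidean
space of its own dimension, or even be a manifold, and the prescribed
cubes may have any dimension and may lie in its interior. We also get
a homotopy-theoretic criterion for the existence of a mesh. For
manifolds this criterion should be regarded as a version of Funar's;
the new results are the bound and the algorithm. The constants come
from a compactness argument, and we do not estimate them.

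The proof has two parts. One part converts a suitable labelling of the
cells of a complex by cubes into a mesh, using a local construction.
This combines transversality to midplanes, as in the work of Fenn,
Rourke and Sanderson~\cite{FRS}, with the thickening of a hypersurface
into a layer of cubes (compare \cite{Eri} and~\cite{SZ}) and with a
buffer layer as in~\cite{Epp}. Our buffer layer consists of cubes from
the outset, so there are no buffer cells left to mesh. The other part
shows that, if there is a labelling after some subdivision, then there
is one after a bounded amount of subdivision. This is an instance of
the principle that finite homotopy groups give uniform bounds, which
is familiar from the work of Ferry and Weinberger~\cite{FW}.

Section~\ref{S2} contains the definitions and the statements of the
results. The two parts of the proof are in Sections \ref{S3}
and~\ref{S4}, beginning with the homotopy theory, and they are put
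together in Section~\ref{S5}. The algorithm is in Section~\ref{S6}.
Section~\ref{S7} shows that the criterion cannot be replaced by a
parity condition.

\section{Statement of the results} \label{S2}

We work in the piecewise linear category~\cite{RS}. A \emph{ball
complex}~$P$ is a finite collection of PL balls, called cells, which
cover a polyhedron~$|P|$, have disjoint interiors, and are such that
the boundary of each cell is a union of cells. We regard~$P$ as a
poset under inclusion. Its \emph{barycentric subdivision} is the
simplicial complex whose simplices are the non-empty chains in~$P$.
The following standard facts are proved by coning from the boundaries
of the cells, in order of increasing dimension.

\begin{proposition} \label{2A}
An isomorphism between the posets of two ball complexes is induced by
a PL homeomorphism taking cells onto the corresponding cells. Any such
homeomorphism between corresponding subcomplexes can be extended to
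one between the whole complexes. The barycentric subdivision of a ball
complex~$P$ triangulates~$|P|$, with each cell a union of simplices.
\end{proposition}

We write $I^k$ for the cube $[-1,1]^k$. A \emph{face embedding}
$I^k\to I^l$ is an affine isomorphism from~$I^k$ onto a face of~$I^l$,
possibly onto $I^l$ itself.

\begin{definition} \label{2B}
A \emph{cubical complex} is a ball complex in which each cell is
identified with some~$I^k$, in such a way that the cells contained in
it are its faces and the inclusions are face embeddings, and in which
the intersection of any two cells is a cell or is empty. Its cells,
of all dimensions, are called \emph{cubes}. A \emph{cubulation} of a
polyhedron is a cubical complex with that underlying polyhedron.
\end{definition}

Every combinatorial automorphism of a cube is affine, so a cubical
complex is determined up to isomorphism by its poset.

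\begin{definition} \label{2C}
A \emph{meshing problem} is a pair $(P,A)$, where $P$~is a ball
complex and $A$~is a subcomplex which is cubical. Its \emph{dimension}
is the dimension of~$P$, and its \emph{size}~$\|P\|$ is the number of
non-empty chains in~$P$. A \emph{filler} for $(P,A)$ is a cubulation
of~$|P|$ having~$A$ as a subcomplex.
\end{definition}

Constants implied by the $O$-notation depend only on the dimension,
unless stated otherwise. If the cells of~$P$ are simplices, cubes or
other shapes with boundedly many faces, then $\|P\|$ is within a
constant factor of the number of cells.

\begin{example} \label{2D}
Let $K$ be a finite simplicial complex with a subcomplex~$L$, and let
$A$ be a cubulation of~$|L|$ in which each cube is a union of
simplices. The \emph{carrier} of a simplex of~$L$ is the smallest cube
containing it. Attach $|A|\times[0,1]$ to~$|K|$ along $|A|\times 1$.
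The result is a ball complex~$K^A$ whose cells are the simplices
of~$K$ and the balls $q\times 0$ and $q\times[0,1]$ for $q\in A$.
Identifying $A$ with $A\times 0$ gives a meshing problem $(K^A,A)$.

If $K$~has $t$~simplices, then $\|K^A\|=O(t)$. Indeed there are $O(t)$
chains in~$K$. Any other chain has largest member $q\times 0$ or
$q\times[0,1]$ for some~$q$, and its members in~$K$ are faces of some
top-dimensional simplex~$\sigma$ of~$q$. Since $q$~is the carrier
of~$\sigma$, each simplex~$\sigma$ accounts for boundedly many chains.
\end{example}

The obstruction to the existence of a filler is defined as follows. We
write $N$ for the nerve of a category and $B$ for the realisation of
the nerve.

\begin{definition} \label{2E}
The \emph{cube category}~$\square$ has objects $I^0,I^1,\ldots\,$, and
its morphisms are the face embeddings. The full subcategory on
$I^0,\ldots,I^m$ is denoted~$\square_m$. A \emph{cube system} on a
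ball complex~$P$ is a functor $P\to\square$, and its
\emph{classifying map} is the induced map $|P|\cong BP\to B\square$. A
cubical complex~$A$ has a tautological cube system~$\chi_A$, which
takes each cube to itself; the classifying map of~$\chi_A$ is called
the classifying map of~$A$.
\end{definition}

Up to homotopy the classifying map of~$A$ does not depend on the
identifications of its cells with standard cubes, because different
choices give isomorphic functors.

\begin{theorem} \label{2F}
For each~$n$ there is a constant~$C_n$ such that the following
conditions on a meshing problem $(P,A)$ of dimension at most~$n$ are
equivalent.
\begin{enumerate}
\item[(a)] There is a filler.
\item[(b)] There is a cubical complex~$A'$ having~$A$ as a subcomplex
such that the inclusion $|A|\to|A'|$ extends continuously over~$|P|$.
\item[(c)] The classifying map of~$A$ extends continuously over~$|P|$.
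\item[(d)] There is a filler with at most $C_n\|P\|$ cubes.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{2G}
For each~$n$ there is a polynomial time algorithm which, given the
posets of a meshing problem $(P,A)$ of dimension at most~$n$, decides
whether there is a filler and, if so, produces the poset of a filler
with at most $C_n\|P\|$ cubes.
\end{theorem}

These theorems have the following consequences for manifolds.

\begin{corollary} \label{2H}
Let $M$ be a compact PL $n$-manifold, let $A$ be a cubulation
of~$\partial M$, and let $t$ be the least number of simplices in a
triangulation of~$M$ in which every cube of~$A$ is a union of
simplices. If $A$~extends to a cubulation of~$M$, then the least
number of cubes in an extension lies between $t/C$ and~$Ct$, where
$C$~depends only on~$n$. For fixed~$n$, given any such triangulation
with the carriers of its boundary simplices, one can decide in
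polynomial time whether $A$~extends and, if so, construct an extension
of size linear in that of the triangulation.
\end{corollary}

\begin{proof}
Attaching a collar to~$\partial M$ does not change the PL type of~$M$,
so the upper bound and the algorithm follow from Example~\ref{2D}. The
lower bound follows by taking the barycentric subdivision of a
cubulation.
\end{proof}

We will see in Proposition~\ref{3A} that $\pi_d B\square$ is the
stable homotopy group $\pi_d^s(\RP^\infty)$. This is also the
cobordism group of immersed hypersurfaces in the
$d$-sphere~\cite{Wel}, although we do not use that description.

\begin{corollary} \label{2I}
A cubical PL $d$-sphere with $f$~facets, where $d\geq 1$, is the
boundary of a cubical PL ball if and only if its classifying map is
zero in $\pi_d^s(\RP^\infty)$. In that case it is the boundary of a
cubical PL ball with $O(f)$ cubes.
\end{corollary}

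\begin{proof}
Apply Theorem~\ref{2F} to the complex got from the sphere by attaching
a single $(d+1)$-cell.
\end{proof}

For $d=1,\ldots,5$ the groups $\pi_d^s(\RP^\infty)$ are cyclic of
orders $2$, $2$, $8$, $2$,~$1$; see~\cite{Liu}. Thus every cubical PL
$5$-sphere bounds a cubical ball of linear size.

\begin{corollary} \label{2J}
Let $M$ be a compact PL $n$-manifold in~$\R^n$ whose boundary is a
polytopal complex with $f$~facets, all of them combinatorial cubes. If
this complex extends to a cubulation of~$M$, then it extends to one
with $O(f^n)$ cubes.
\end{corollary}

\begin{proof}
For each facet take its affine span and, for each of its
$(n-2)$-faces, a further hyperplane through that face. This gives an
arrangement of $h=O(f)$ hyperplanes in which $M$ and all the boundary
faces are unions of cells. A complete flag of cells is determined by
their affine spans together with $n$~choices of side, so there are at
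most $(2h)^n$ complete flags. The barycentric subdivision of the cells
in~$M$ therefore has $O(f^n)$ simplices, and Corollary~\ref{2H}
applies.
\end{proof}

\section{From continuous extensions to cube systems} \label{S3}

In this section we show that a continuous extension of a classifying
map can be replaced by a cube system of bounded complexity. We begin
with the homotopy type of~$B\square$. As usual, $Q$~denotes
$\Omega^\infty\Sigma^\infty$.

\begin{proposition} \label{3A}
The space $B\square$ is weakly equivalent to $Q(\RP^\infty)$. In
particular it is connected and its homotopy groups are finite.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the category of the sets $\{1,\ldots,k\}$ for
$k\geq 0$ and injections between them. For an injection
$u\colon\{1,\ldots,k\}\to\{1,\ldots,l\}$, let $u_*\colon I^k\to I^l$
put the $i$th coordinate in position~$u(i)$ and put~$+1$ in the
remaining positions. The same rule defines a homomorphism
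$u_!\colon\{\pm1\}^k\to\{\pm1\}^l$. Every face embedding $I^k\to I^l$
is uniquely a composite $\gamma u_*$, where $\gamma\in\{\pm1\}^l$ acts
by changing signs, and
$$(\gamma'u'_*)(\gamma u_*)=\bigl(\gamma'u'_!(\gamma)\bigr)(u'u)_*.$$
Thus $\square$ is the Grothendieck construction on the functor
$k\mapsto\{\pm1\}^k$ from~$\mathcal I$ to one-object categories.

Thomason's theorem (\cite{Tho}, Theorem~1.2) says that the classifying
space of a Grothendieck construction is the homotopy colimit of the
classifying spaces of the values. Hence $B\square$ is the homotopy
colimit over~$\mathcal I$ of the spaces $(\RP^\infty)^k$, with maps
given by permuting factors and inserting base points.
Schlichtkrull~\cite{Sch} shows that, for a connected well-based
space~$X$, the homotopy colimit of the powers~$X^k$ over~$\mathcal I$
is weakly equivalent to~$Q(X)$. This gives the first statement. The
stable homotopy groups of~$\RP^\infty$ are finite by Serre's theorem,
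because its reduced integral homology groups are finite.
\end{proof}

Now fix~$n$, and let $S$ be the $n$-skeleton of $N\square_n$. This is
a finite simplicial set, and it contains the image of $N\chi_A$ for
every cubical complex~$A$ of dimension at most~$n$. We will use Kan's
adjoint functors $\sd$ and~$\Ex$ (\cite{GJ}, Section~III.4). We will
also use the following theorem of Ellis~\cite{Ell}: a connected space
with finitely many non-zero homotopy groups, all of them finite, is
weakly equivalent to the classifying space of a simplicial group which
is finite in each dimension.

\begin{proposition} \label{3B}
There are integers $m\geq n$ and $r\geq 1$, a simplicial group~$G$
which is finite in each dimension, and simplicial maps
$$g\colon S\to G,\qquad h\colon\sk_n G\to\Ex^r N\square_m$$
with the following properties.
\begin{enumerate}
\item[(i)] The composite $hg$ is the natural inclusion.
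\item[(ii)] If $(P,A)$ is a meshing problem of dimension at most~$n$
and the classifying map of~$A$ extends over~$|P|$, then $g\circ
N\chi_A$ extends to a simplicial map $NP\to G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Ellis's theorem to the $(n+2)$th Postnikov section of
$Q(\Sigma\RP^\infty)$ and take loop spaces. By Proposition~\ref{3A},
this gives a simplicial group~$G'$, finite in each dimension, and a
map $B\square\to|G'|$ inducing isomorphisms on~$\pi_i$ for $i\leq
n+1$. Since $G'$~is a Kan complex, the map is homotopic to the
realisation of a simplicial map $g'\colon N\square\to G'$.

Let $G''$ be the reduced free simplicial $\mathbf Z/2$-module on the
cone over~$S$, with the cone point as base point. Then $G''$~is
contractible and finite in each dimension, and there is an injection
$g''\colon S\to G''$. Put $G=G'\times G''$ and $g=(g'|S,g'')$. In the
situation of~(ii), the first component of $g\circ N\chi_A$ extends
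because its realisation extends and $G'$~is a Kan complex. The second
component extends because $G''$~is a contractible Kan complex.

To construct~$h$, factorise~$g'$ as an anodyne extension $N\square\to
R$ followed by a Kan fibration $R\to G'$. The fibres are
$n$-connected, so the fibration has the right lifting property with
respect to the injection $g\colon S\to\sk_n G$. The projection $\sk_n
G\to G'$ therefore lifts to a map $\sk_n G\to R$ whose composite
with~$g$ is the inclusion of~$S$. Since $\Ex^\infty N\square$ is a Kan
complex, the natural inclusion $N\square\to\Ex^\infty N\square$
extends over~$R$. Let $h$ be the composite
$$\sk_n G\to R\to\Ex^\infty N\square.$$
Its domain is finite, so its image lies in $\Ex^r N\square_m$ for
sufficiently large $r$~and~$m$.
\end{proof}

We fix these data, which depend only on~$n$.

\begin{proposition} \label{3C}
Let $(P,A)$ be a meshing problem of dimension at most~$n$, and let $K$
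be the $r$th barycentric subdivision of~$P$. An extension $f\colon
NP\to G$ of $g\circ N\chi_A$ determines a cube system
$K^A\to\square_m$ extending~$\chi_A$. This system can be computed
from~$f$ in polynomial time.
\end{proposition}

\begin{proof}
The image of~$f$ lies in $\sk_n G$, so there is a map $hf\colon
NP\to\Ex^r N\square_m$ with an adjoint $\sd^r NP\to N\square_m$. Now
$\sd^r NP$ is the nerve of the poset of simplices of~$K$, so the
adjoint is a cube system on~$K$. By Proposition~\ref{3B}(i), its
restriction to $\sd^r NA$ is the iterated last vertex map followed by
$N\chi_A$. The last vertex map takes a chain to its largest member, so
the restriction takes each simplex in~$|A|$ to its carrier in~$A$. We
can therefore extend the system to~$K^A$ by assigning the cube~$q$ to
both $q\times 0$ and $q\times[0,1]$. The computation consists of
looking up a value of the fixed map~$h$ for each chain in~$P$.
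\end{proof}

\begin{remark} \label{3D}
The group structure on~$G$ is needed only for the algorithm. For
Theorem~\ref{2F} one could take~$G'$ to be a minimal Kan complex
equivalent to~$N\square$.
\end{remark}

\section{From cube systems to cubical complexes} \label{S4}

The object of this section is the following result.

\begin{theorem} \label{4A}
Let $(P,A)$ be a meshing problem of dimension at most~$n$, and let
$\phi\colon P\to\square_m$ be a cube system extending~$\chi_A$. Attach
$|A|\times[0,1]$ to~$|P|$ along $|A|\times 1$. Then the resulting
polyhedron has a cubulation~$X$ containing $A=A\times 0$ as a
subcomplex, such that each cube of~$X$ meets~$|A|$ in a cube or not at
all. For fixed $n$~and~$m$, the complex~$X$ has $O(\|P\|)$ cubes and
can be constructed in polynomial time.
\end{theorem}

We first choose a point in each cube~$\phi(p)$. For a vector~$y$ and a
set of coordinates~$J$, write $y_J$ for the projection of~$y$
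to~$\R^J$. By induction on~$j$, choose rational points $w(j,k)$ in the
interior of~$I^k$, for $0\leq j\leq n$ and $0\leq k\leq m$, satisfying
the following condition for every~$J$: the vector $w(j,k)_J$ lies in
no proper linear subspace of~$\R^J$ spanned by a set, possibly empty,
of vectors $\theta(w(j',k'))_J$ with $j'<j$ and with $\theta\colon
I^{k'}\to I^k$ a face embedding. This is possible because each point
has only finitely many proper subspaces to avoid. For $p\in P$, put
$$s(p)=w(\dim p,\dim\phi(p))\in\phi(p).$$

Let $T$ be the barycentric subdivision of~$P$. For a simplex
$\tau=(p_0<\ldots<p_j)$ of~$T$, put $\phi(\tau)=\phi(p_j)$, and let
$s\colon\tau\to\phi(\tau)$ be the affine map taking the vertex~$p_i$
to the image of~$s(p_i)$. If $\tau'$~is a face of~$\tau$, then we
regard $\phi(\tau')$ as a face of~$\phi(\tau)$, and the two maps~$s$
agree on~$\tau'$. The coordinates of~$\phi(\tau)$ restrict on
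$\phi(\tau')$ to its own coordinates, up to order and sign, together
with some constants~$\pm1$. We write~$s_i$ for the coordinates of~$s$.

For $q\in A$ the map~$s$ identifies the barycentric subdivision of~$q$
with a derived subdivision of the cube~$q$. We use this to identify
the part of~$T$ over~$A$ with~$|A|$, and we extend the identification
to $|T|\cong|P|$ by Proposition~\ref{2A}. Thus $s$~is the identity on
each cube of~$A$.

\begin{proposition} \label{4B}
Let $x$ be a point of a simplex~$\tau$ of~$T$, and let
$J=\{\,i:s_i(x)=0\,\}$. Then $s_J$~maps the affine span of~$\tau$
onto~$\R^J$, and there is a point~$x'$ in the interior of~$\tau$ with
$\sign s_i(x')=\sign s_i(x)$ for all~$i$.
\end{proposition}

\begin{proof}
Suppose first that $x$~is an interior point of
$\tau=(p_0<\ldots<p_j)$. Then $s(p_j)_J$ is a linear combination of
$s(p_0)_J,\ldots,s(p_{j-1})_J$, so these vectors span~$\R^J$, by the
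choice of~$w$. The image of the affine span of~$\tau$ contains these
vectors and the origin, so it is the whole of~$\R^J$.

In general, $x$~is an interior point of a face~$\tau'$. The
coordinates in~$J$ come from~$\phi(\tau')$, so $s_J$~maps the affine
span of~$\tau'$ onto~$\R^J$. Take a vector from~$x$ to an interior
point of~$\tau$. By subtracting a vector parallel to~$\tau'$, we get a
vector~$v$ along which $s_J$~is constant. Then $x'=x+\delta v$ is as
required for small positive~$\delta$.
\end{proof}

Let $E$ be the polyhedral subdivision of~$T$ got by cutting each
simplex along the hyperplanes $s_i=0$, and let $E_A$ be the subcomplex
covering~$|A|$. If $e$~is a cell of~$E$ whose interior lies in the
interior of~$\tau$, then its \emph{normal cube} is the face
$$\nu(e)=\{\,y\in\phi(\tau):
 y_i=\sign s_i(x)\ \text{whenever $s_i(x)\neq 0$}\,\},$$
where $x$~is any interior point of~$e$. The formula gives the same
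cube if $\tau$~is replaced by a larger simplex. On passing from~$e$ to
a face~$e'$, a sign can change only by becoming zero, so $\nu(e)$ is a
face of~$\nu(e')$. These embeddings are compatible with composition.

There is therefore a polyhedral complex~$E^+$ whose cells are the
products $e\times c$, where $e\in E$ and $c$~is a face of~$\nu(e)$.
The part of~$E^+$ over a simplex~$\tau$ is
$$\tau^+=\{\,(x,y)\in\tau\times\phi(\tau):
 y_i=\sign s_i(x)\ \text{whenever $s_i(x)\neq 0$}\,\}.$$
In effect, each hyperplane $s_i=0$ has been thickened into a slab.

\begin{proposition} \label{4C}
There is a PL homeomorphism $|E^+|\to|T|$ taking $\tau^+$ onto~$\tau$
for every simplex~$\tau$.
\end{proposition}

\begin{proof}
For $0<\epsilon<1$, let $E_\epsilon$ be got from~$T$ by cutting along
the hyperplanes $s_i=\pm\epsilon$. By Proposition~\ref{2A}, it is
enough to give an isomorphism of posets $E^+\cong E_\epsilon$ over~$T$
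for small~$\epsilon$. Define subsets $\Lambda_a\subset\R$ and
$\Lambda_a^+\subset\R^2$ for $a=0,\pm1,\pm2$ by
\begin{align*}
 \Lambda_0&=(-\epsilon,\epsilon),&
 \Lambda_1&=\{\epsilon\},&
 \Lambda_2&=(\epsilon,\infty),\\
 \Lambda_0^+&=\{0\}\times(-1,1),&
 \Lambda_1^+&=\{0\}\times\{1\},&
 \Lambda_2^+&=(0,\infty)\times\{1\},
\end{align*}
and by $\Lambda_{-a}=-\Lambda_a$ and $\Lambda_{-a}^+=-\Lambda_a^+$.
The open cells of $E_\epsilon$ and~$E^+$ are, respectively, the
non-empty sets of the forms
\begin{align*}
 &\{\,x\in\operatorname{int}\tau:
  s_i(x)\in\Lambda_{\lambda_i}\ \text{for all $i$}\,\},\\
 &\{\,(x,y)\in(\operatorname{int}\tau)\times\phi(\tau):
  (s_i(x),y_i)\in\Lambda_{\lambda_i}^+\ \text{for all $i$}\,\}.
\end{align*}
In both cases they are indexed by pairs $(\tau,\lambda)$ and are
defined by linear equations and strict linear inequalities, so their
closures are got by relaxing the inequalities. The face relation is
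therefore the same in both cases: $(\tau',\lambda')$ is a face of
$(\tau,\lambda)$ if and only if $\tau'$~is a face of~$\tau$ and, in
the coordinates of~$\phi(\tau)$, for each~$i$ either
$\lambda'_i=\lambda_i$ or else $\lambda_i$~is even and
$\lambda'_i=\lambda_i\pm1$. Since there are finitely many pairs, it
remains to show that a given pair occurs in~$E^+$ if and only if it
occurs in~$E_\epsilon$, when $\epsilon$~is small enough.

Suppose that $(\tau,\lambda)$ occurs in~$E^+$. Then there is an
interior point~$x$ of~$\tau$ with $s_i(x)=0$ for $|\lambda_i|\leq 1$
and $\lambda_is_i(x)>0$ for $|\lambda_i|=2$. By the surjectivity in
Proposition~\ref{4B}, there are points~$x_\epsilon$ tending to~$x$
with $s_i(x_\epsilon)=\lambda_i\epsilon$ for $|\lambda_i|\leq 1$.
These show that the pair occurs in~$E_\epsilon$ for all
small~$\epsilon$.

Conversely, suppose that the pair occurs in~$E_\epsilon$ for
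arbitrarily small~$\epsilon$. By compactness there is a point
$x\in\tau$ with $s_i(x)=0$ for $|\lambda_i|\leq 1$ and
$\lambda_is_i(x)\geq 0$ for $|\lambda_i|=2$. By Proposition~\ref{4B}
we may take~$x$ to be an interior point, and we may then perturb it so
that the inequalities become strict while the equations still hold.
Hence the pair occurs in~$E^+$.
\end{proof}

Next we recall the standard cubical subdivision of a simplex. For
subsets $\rho\subset\sigma$ of a finite set~$V$, write
$$[\rho,\sigma]=\{\,u\in[0,1]^V:
 u_v=1\ \text{for $v\in\rho$},\
 u_v=0\ \text{for $v\notin\sigma$}\,\}.$$
For non-empty~$\sigma$, let $D(\sigma)$ be the union of the cubes
$[\rho,\sigma]$ with $\rho\neq\emptyset$. This is a PL ball whose
boundary is the union of the $D(\sigma')$ for the non-empty proper
subsets~$\sigma'$ of~$\sigma$, so it is a copy of the simplex spanned
by~$\sigma$. The single cube $[\emptyset,\sigma]$ is the cone
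on~$D(\sigma)$ with apex~$0$.

We apply this with $V=E$. For a non-empty chain~$\sigma$ in~$E$, let
$\nu(\sigma)$ be the normal cube of its largest member, regarded as a
cubical complex. Put $\nu(\emptyset)=A$. If
$\emptyset\neq\sigma'\subset\sigma$, then $\nu(\sigma)$ is a
subcomplex of~$\nu(\sigma')$. If $\sigma\subset E_A$, then this also
holds for $\sigma'=\emptyset$, because $\phi$~extends~$\chi_A$.

\begin{definition} \label{4D}
The complex~$X$ has a cube $[\rho,\sigma]\times c$ whenever
$\sigma$~is a chain in~$E$, possibly empty, $\rho$~is a subset
of~$\sigma$, and $c$~is a cube of~$\nu(\sigma)$, provided that
$\rho\neq\emptyset$ or $\sigma\subset E_A$. The faces of this cube are
the cubes $[\rho',\sigma']\times c'$ such that
$\rho\subset\rho'\subset\sigma'\subset\sigma$ and such that $c'$~is a
face of~$c$.
\end{definition}

\begin{proposition} \label{4E}
The complex~$X$ is a cubical complex. The cubes with
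$\sigma=\emptyset$ form a copy of~$A$, which meets each cube of~$X$ in
a cube or not at all.
\end{proposition}

\begin{proof}
The maps $\nu(\sigma)\to\nu(\sigma')$ are embeddings, so the faces of
each cube are distinct. For the same reason, if
$[\rho_1,\sigma_1]\times c_1$ and $[\rho_2,\sigma_2]\times c_2$ have a
common face, then their common faces are precisely the faces of
$$[\rho_1\cup\rho_2,\sigma_1\cap\sigma_2]\times(c_1\cap c_2),$$
where $c_1\cap c_2$ is formed in the cubical complex
$\nu(\sigma_1\cap\sigma_2)$. The cube $[\rho,\sigma]\times c$
meets~$|A|$ in $0\times c$ if $\rho$~is empty, and is disjoint
from~$|A|$ otherwise.
\end{proof}

\begin{proposition} \label{4F}
There is a PL homeomorphism
$|X|\to|P|\cup(|A|\times[0,1])$ which takes $|A|$ identically to
$|A|\times 0$.
\end{proposition}

\begin{proof}
For $e\in E$, let $D_e$ be the union of the balls $D(\sigma)$ as
$\sigma$~runs through the non-empty chains of faces of~$e$. This is a
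copy of the barycentric subdivision of~$e$, so it is a PL ball. Let
$\hat D_e$ be the cone on~$D_e$ with apex~$0$. The cubes of~$X$ can be
assembled into a coarser ball complex with cells of three kinds:
\begin{align*}
 &D_e\times c&&\text{for $e\in E$ and $c$ a face of $\nu(e)$},\\
 &\hat D_e\times c&&\text{for $e\in E_A$ and $c$ a face of $\nu(e)$},\\
 &0\times c&&\text{for $c\in A$}.
\end{align*}
The cells of the first kind form a ball complex isomorphic to~$E^+$.
We will show that the others form a collar.

Let $q=I^k$ be a cube of~$A$. Since $s$~is the identity on~$q$, the
part of~$E^+$ over~$q$ is
$$q^+=\{\,(x,y)\in I^k\times I^k:
 y_i=\sign x_i\ \text{whenever $x_i\neq 0$}\,\}.$$
Consider the frustum
$$W(q)=\{\,(z,t)\in\R^k\times[0,1]:|z_i|\leq 1+t\ \text{for all $i$}\,\}$$
and the surjection $q^+\times[0,1]\to W(q)$ given by
$$(x,y,t)\mapsto(y+tx,t).$$
Looking at each coordinate separately, one sees that this is bijective
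at every level $t>0$. At level~$0$ it is the projection to~$y$. If
$e\times c$ is a cell in~$q^+$, then every coordinate which varies
on~$c$ vanishes on~$e$. The image of $e\times c\times[0,1]$ is
therefore a convex polytope, affinely isomorphic to the product of~$c$
with the cone on~$e$. These polytopes and their faces subdivide
$W(q)$, and they have the same incidences as the corresponding cells
$\hat D_e\times c$ and their faces.

The subdivisions agree when $q$~is replaced by one of its faces. By
Proposition~\ref{2A}, it follows that $|X|$ is PL homeomorphic,
relative to~$|A|$, to the union of~$|E^+|$ with the frusta $W(q)$,
where the top of $W(q)$ is identified with~$q^+$. Proposition~\ref{4C}
gives a PL homeomorphism $|E^+|\to|P|$ taking each~$q^+$ onto~$q$. The
frusta, with their tops and bottoms, form a ball complex isomorphic to
$A\times[0,1]$. By Proposition~\ref{2A} again, there is a PL
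homeomorphism from their union to $|A|\times[0,1]$ which is the
identity on the bottoms and agrees on the tops with the homeomorphism
already chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{4A}]
After Propositions \ref{4E} and~\ref{4F}, only the last sentence of
the theorem needs proof. The subdivision of a simplex
$(p_0<\ldots<p_j)$ by~$E$, together with its normal cubes, depends
only on the dimensions of the~$p_i$ and on the string of face
embeddings $\phi(p_0)\to\ldots\to\phi(p_j)$. For fixed $n$~and~$m$
there are finitely many possibilities. Each cube of~$X$ outside~$A$ is
specified by a chain of cells of~$E$ in a single simplex of~$T$, a
subset of that chain, and a face of a normal cube. Hence each of the
$\|P\|$ simplices of~$T$ contributes boundedly many cubes, and these
cubes and their faces can be read from a finite table. The
complex~$A$ itself has at most $\|P\|$ cubes.
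\end{proof}

\section{Fillers of linear size} \label{S5}

In order to use Theorem~\ref{4A} we must find room for a collar
inside~$|P|$. We do this by cubulating a regular neighbourhood
of~$|A|$.

\begin{proposition} \label{5A}
Let $(P,A)$ be a meshing problem of dimension at most~$n$. Then there
are a cubical complex~$U$ with subcomplexes $A$~and~$Z$, a meshing
problem $(Y,Z)$ of dimension at most~$n$, and a PL homeomorphism
$$|P|\cong|U|\cup(|Z|\times[0,1])\cup|Y|$$
which is the identity on~$|A|$, where the two ends of the cylinder are
attached to the copies of~$|Z|$ in $|U|$ and~$|Y|$. The
polyhedron~$|A|$ is a deformation retract of~$|U|$. The complexes
$U$~and~$Y$ have size $O(\|P\|)$ and can be constructed in polynomial
time.
\end{proposition}

\begin{proof}
Let $V$ be the set of cells of~$P$ not in~$A$. In order of increasing
dimension, replace each member of~$V$ by the cone on its subdivided
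boundary. This identifies~$|P|$ with a polyhedral complex whose cells
are the cubes $q\in A$, the simplices spanned by the non-empty
chains~$\sigma$ in~$V$, and the joins $q*\sigma$ such that $q$~is a
face of the smallest member of~$\sigma$. There are at most $\|P\|$ of
these cells, and each has boundedly many faces.

Let $t$ be the function which is $0$ on the cubes, $1$ on the
simplices, and affine on the joins. Cut the complex at $t=\frac13$ and
$t=\frac23$. The part of $q*\sigma$ with $t\leq\frac13$ has the same
poset of faces as the product of~$q$ with the cone on~$\sigma$, and
the part with $\frac13\leq t\leq\frac23$ has the same poset of faces
as $q\times\sigma\times[0,1]$.

Let $U$ be the subcomplex of the cubical complex $A\times[0,1]^V$
generated by $A\times 0$ and the cubes $q\times[\emptyset,\sigma]$
corresponding to the joins $q*\sigma$. Let $Z$ be the subcomplex
covering the balls $q\times D(\sigma)$. By Proposition~\ref{2A}, the
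region $t\leq\frac13$ is PL homeomorphic to~$|U|$ relative to~$|A|$,
with the level $t=\frac13$ corresponding to~$|Z|$, and the middle
region is PL homeomorphic to $|Z|\times[0,1]$. In this way $Z$~gives a
subdivision of the cells at level $t=\frac23$. Let $Y$ consist of the
cells with $t\geq\frac23$, those at level~$\frac23$ being replaced by
the cubes of~$Z$.

Each of $U$~and~$Y$ has $O(\|P\|)$ cells, each with boundedly many
faces, and they are given explicitly in terms of the chains in~$P$.
Scaling the second factor of $A\times[0,1]^V$ gives the deformation
retraction.
\end{proof}

\begin{proposition} \label{5B}
In the notation of Propositions \ref{3B} and~\ref{5A}, if the
classifying map of~$A$ extends over~$|P|$, then $g\circ N\chi_Z$
extends to a simplicial map $f\colon NY\to G$. From any such
extension~$f$ one can construct, in polynomial time, a filler for
$(P,A)$ with $O(\|P\|)$ cubes.
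\end{proposition}

\begin{proof}
An extension over~$|P|$ of the classifying map of~$A$ agrees on~$|A|$
with the classifying map of~$U$. Since $|A|$~is a deformation retract
of~$|U|$, the two maps are homotopic on~$|U|$, and hence on~$|Z|$. It
follows that the restriction of the extension to~$|Y|$ is homotopic on
the other copy of~$|Z|$ to the classifying map of~$Z$. By the homotopy
extension property the classifying map of~$Z$ extends over~$|Y|$, and
Proposition~\ref{3B}(ii) provides~$f$.

Now suppose that $f$~is given, and let $K$ be the $r$th barycentric
subdivision of~$Y$. Since $r$~depends only on~$n$, the complex~$K$ has
$O(\|P\|)$ simplices, so $\|K^Z\|=O(\|P\|)$ by Example~\ref{2D}. Also
$\dim Z<n$, so $\dim K^Z\leq n$. Proposition~\ref{3C} gives a cube
system $K^Z\to\square_m$ extending~$\chi_Z$, where $m$~depends only
on~$n$. Theorem~\ref{4A} then gives a cubical complex~$X$ with
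$O(\|P\|)$ cubes whose underlying polyhedron is $|Y|$ with two
successive collars attached along~$|Z|$. Merging the collars, we can
regard~$X$ as a cubulation of $(|Z|\times[0,1])\cup|Y|$ which has~$Z$
as a subcomplex at the free end.

The union of $U$ and~$X$ along~$Z$ has underlying polyhedron~$|P|$ and
contains~$A$. A cube of~$X$ meets~$|U|$ in a single cube of~$Z$ or not
at all, so its intersection with any cube of~$U$ is a cube or is
empty. The union is therefore a cubical complex, and it is the
required filler. All the steps take polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2F}]
If (a) holds, then (b) holds with $A'$ a filler. If (b) holds, then
composing the extension $|P|\to|A'|$ with the classifying map of~$A'$
gives~(c). Proposition~\ref{5B} shows that (c) implies~(d), and
clearly (d) implies~(a).
\end{proof}

\section{The algorithm} \label{S6}

By Proposition~\ref{5B}, the only step which is not yet algorithmic is
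the extension of a simplicial map into~$G$. Polynomial time algorithms
for extension problems in the stable range are given in~\cite{CKMVW}.
Here the finiteness of~$G$ allows a more elementary method, namely
that used by Feder and Vardi~\cite{FV} for constraints which are
cosets of subgroups.

We need the following results of Furst, Hopcroft and Luks~\cite{FHL}.
Let $H$ be a permutation group given by generators, and let $H'$ be a
subgroup of bounded index with a polynomial time membership test. Then
one can compute coset representatives and generators for~$H'$ in
polynomial time, with the number of generators at most quadratic in
the degree.

\begin{proposition} \label{6A}
For fixed $n$~and~$G$ there is a polynomial time algorithm which,
given a ball complex~$Y$ of dimension at most~$n$, a subcomplex~$Z$
and a simplicial map $a\colon NZ\to G$, finds an extension of~$a$
over~$NY$ or reports that there is none.
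\end{proposition}

\begin{proof}
Let $\Gamma$ be the product of the groups $G_{\dim x}$ as $x$~runs
through the non-degenerate simplices of~$NY$. It acts faithfully on
the disjoint union of its factors, so it is a permutation group of
degree $O(\|Y\|)$. The faces of a non-degenerate simplex of~$NY$ are
non-degenerate, so the extensions of~$a$ are the elements $f\in\Gamma$
such that
$$d_if(x)=f(d_ix)\ \text{for all faces $d_ix$},\qquad
 f(x)=a(x)\ \text{for $x$ in $NZ$}.$$
There are $O(\|Y\|)$ of these equations. Each defines a left coset of
a subgroup of~$\Gamma$ with index at most $\max_{k\leq n}|G_k|$ and
with an obvious membership test.

Impose the equations one at a time. As long as the set of solutions is
non-empty it is a coset $fH$, which we record by~$f$ and generators
for~$H$; initially $H=\Gamma$. Suppose that the next equation defines
a coset of~$\Gamma'$. Compute generators for $H'=H\cap\Gamma'$ and
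representatives~$\eta$ for its left cosets in~$H$. If some $f\eta$
satisfies the equation, then the new set of solutions is $f\eta H'$;
otherwise it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2G}]
For fixed~$n$ the size $\|P\|$ is polynomial in the number of cells.
Construct $(Y,Z)$ as in Proposition~\ref{5A}, and apply
Proposition~\ref{6A} to $g\circ N\chi_Z$. If there is no extension,
then $(P,A)$ has no filler, by Theorem~\ref{2F} and
Proposition~\ref{5B}. If there is an extension, then
Proposition~\ref{5B} turns it into a filler of the required size. The
groups $G_0,\ldots,G_n$ with their simplicial operators, the maps
$g$~and~$h$, and the points $w(j,k)$ are finite data depending only
on~$n$, and they are built into the algorithm.
\end{proof}

\section{A sphere with evenly many facets and no filler} \label{S7}

We end by showing that every possible obstruction occurs, so that the
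parity condition of Thurston and Mitchell is insufficient in dimension
four. For manifolds, realisation results of this kind are known in the
language of immersions (\cite{BC}, \cite{Fun}; see also~\cite{SZ}).
The construction of Section~\ref{S4} gives a short proof in the
present language.

\begin{proposition} \label{7A}
Every continuous map from a compact polyhedron to~$B\square$ is
homotopic to the classifying map of a cubulation of that polyhedron.
\end{proposition}

\begin{proof}
By simplicial approximation, the map is homotopic to the classifying
map of a cube system~$\phi$ on some triangulation~$P$. Apply
Theorem~\ref{4A} with $A$~empty. For a cube $x=[\rho,\sigma]\times c$
of~$X$, let $p(x)$ be the smallest cell of~$P$ containing the members
of~$\sigma$. Then $p\colon X\to P$ is order-preserving, and $c$~is a
face of $\phi(p(x))$. There are face embeddings
$$[\rho,\sigma]\times c\longrightarrow
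 [0,1]^E\times\phi(p(x))\longleftarrow 0\times\phi(p(x)),$$
natural in~$x$, so $\chi_X$ and $\phi\circ p$ have homotopic
classifying maps. The realisation of~$p$ and the homeomorphism of
Proposition~\ref{4F} both take each cube~$x$ into the ball~$p(x)$, so
they are homotopic as well.
\end{proof}

\begin{example} \label{7B}
By Proposition~\ref{7A} there is a cubical $3$-sphere~$A$, with
$f$~facets say, whose classifying map is a generator~$\alpha$ of
$\pi_3^s(\RP^\infty)\cong\mathbf Z/8$. Take two copies of~$A$ and join
them by a $4$-cube $I^3\times[0,1]$, attaching its ends to one facet
of each copy. The resulting cubical complex is homotopy equivalent to
$S^3\vee S^3$. Removing the interiors of the $4$-cube and of its two
ends leaves a cubical $3$-sphere with $2f+4$ facets, which represents
the sum of the two spheres up to signs. One of the signs can be
reversed by composing an attaching map with a reflection, so we can
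arrange that the new sphere has classifying map $\pm2\alpha\neq 0$. It
has an even number of facets, but by Corollary~\ref{2I} it bounds no
cubical PL ball.
\end{example}

\end{document}
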